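\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\G}{\mathcal{G}}

\title{The Causal Order and the Lorentz Distances on the Universal Cover of the Symplectic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which elements of the universal cover of $\Sp(2n,\mathbb{R})$ can be reached by a linear Hamiltonian system with non-negative Hamiltonian. The answer is a Maslov index inequality with one exceptional family, and it shows that the causal relation is closed only for $n=1$. This settles a problem of Hedicke and Neeb for the symplectic groups, and answers a second problem of theirs in the negative. We also classify the bi-invariant Lorentz--Finsler metrics, answering a question of Abbondandolo, Benedetti and Polterovich, and for each such metric we compute the Lorentz distance between any two points. For $n\ge2$, a formula was previously known for one metric in the positively elliptic region.
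\end{abstract}

\section{Introduction}\label{introduction}

The subject of this paper is the matrix equation
\begin{equation}\label{system}
W'=JS(t)W;\quad W(t)\in\Sp(2n,\mathbb{R}),\quad
J=\begin{pmatrix}0_n&-I_n\\ I_n&0_n\end{pmatrix},
\end{equation}
on a compact interval, with $S$ integrable, real, symmetric and non-negative. Let $\G=\G_n$ be the universal covering group of $\Sp(2n,\mathbb{R})$, with identity $e$. A continuous lift $w(t)\in\G$ of a solution of (\ref{system}) is called a {\it causal path}. It is {\it timelike} if $S$ is piecewise continuous and uniformly positive definite. We write $\mathcal{J}^+$ for the set of endpoints of causal paths starting at $e$, and $\mathcal{I}^+$ for the set of endpoints of timelike paths starting at $e$. Both sets are conjugation-invariant semigroups, and a causal path from $u$ to $w$ exists exactly when $wu^{-1}\in\mathcal{J}^+$.

For $S\ge0$ the eigenvalues of $JS$ are $\pm i\sigma_j(S)$, where
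\begin{equation*}
0\le\sigma_1(S)\le\dots\le\sigma_n(S)
\end{equation*}
are the symplectic eigenvalues of $S$. We collect them in a vector $\sigma(S)$. By Williamson's theorem \cite{Williamson}, for each $S>0$ there is a symplectic matrix $g$ with $g^TSg=\diag(\sigma(S),\sigma(S))$. A bi-invariant length element therefore has the form
\begin{equation}\label{metric}
F(S)=f(\sigma(S)),
\end{equation}
with $f$ symmetric and positively homogeneous of degree one. We work with the following conditions on $f$.

\medskip
{\bf (A)} The function $f:[0,\infty)^n\to[0,\infty)$ is continuous, symmetric, concave and positively homogeneous of degree one. It vanishes precisely on the boundary of the orthant.

\medskip
{\bf (B)} The function $f$ is smooth on $(0,\infty)^n$, and there $d^2f(x)(y,y)<0$ whenever $y\notin\mathbb{R}x$.
\medskip

The principal example is the geometric mean, for which $F(S)=(\det S)^{1/2n}$. Abbondandolo, Benedetti and Polterovich \cite{ABP} call a positive, $1$-homogeneous function $F$ on $\{S>0\}$ a {\it Lorentz--Finsler metric} if it is smooth, extends continuously by zero to the boundary, and has negative second derivative in every non-radial direction. In Question B.3 of \cite{ABP} they ask which functions $f$ produce such a metric. The answer is as follows.

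\begin{lemma}\label{metric-lemma}
Let $f:(0,\infty)^n\to(0,\infty)$ be symmetric and positively homogeneous of degree one, and extend it by zero to the boundary. Then (\ref{metric}) is a Lorentz--Finsler metric if and only if $f$ satisfies {\bf (A)} and {\bf (B)}.
\end{lemma}

\begin{definition}
The length of a causal path is $\int F(S(t))\,dt$. The Lorentz distance $\dist_F(u,w)\in[0,\infty]$ is the supremum of the lengths of the causal paths from $u$ to $w$, and it is $0$ if there are no such paths.
\end{definition}

Our goal is to compute $\mathcal{J}^+$, $\mathcal{I}^+$ and $\dist_F$. The answers are expressed through the Maslov index. For $w\in\G$ lying over the matrix $W$, and for $\varphi\in\mathbb{R}$, we set
\begin{equation*}
\nu_\varphi(w)=\dim_{\mathbb{C}}\ker(W-e^{i\varphi}I).
\end{equation*}
In Section \ref{maslov-section} we define integers $\mu^-_\varphi(w)$ and $\mu^+_\varphi(w)=\mu^-_\varphi(w)+\nu_\varphi(w)$. Up to normalization, they count with signs the occurrences of the eigenvalue $e^{i\varphi}$ along a path from $e$ to $w$. The subscript is omitted when $\varphi=0$. In that case $\mu^-$ and $\mu^+$ are the lower and upper semicontinuous extensions of the Conley--Zehnder index, and $\mu^\pm(e)=\pm n$.

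Let $\omega(x,y)=(Jx,y)$. For $v\in\mathbb{R}^{2n}$, the map $x\mapsto\omega(x,v)v$ equals $JS_v$, where $S_v=(Jv)(Jv)^T\ge0$. We put $\tau_v(s)=\exp(sJS_v)\in\G$, and for $s>0$ we call this element a {\it positive transvection}.

\begin{theorem}\label{order-theorem}
Let $w\in\G_n$ lie over $W\in\Sp(2n,\mathbb{R})$.

\smallskip\noindent
(i) We have $w\in\mathcal{J}^+$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\mu^+(w)>n$;
\item[(b)] $\mu^+(w)=n$ and $(W-I)^2\ne0$;
\item[(c)] $\mu^+(w)=n$, $(W-I)^2=0$, and $\omega(x,Wx)\ge0$ for all $x\in\mathbb{R}^{2n}$.
\end{itemize}
Every such $w$ is a finite (possibly empty) product of positive transvections.

\smallskip\noindent
(ii) The closure of $\mathcal{J}^+$ is $\{\mu^+\ge n\}$. The interior of this closure is $\mathcal{I}^+$, and $\mathcal{I}^+=\{\mu^-\ge n\}$.

\smallskip\noindent
(iii) The set $\mathcal{J}^+$ is closed if and only if $n=1$.
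\end{theorem}

The distance depends on the whole function $\varphi\mapsto\mu^-_\varphi(w)$, through the points at which it first reaches the levels $n-1,n-2,\dots,0$.

\begin{definition}\label{angle-definition}
For $w\in\G_n$ and $j=1,\dots,n$, we set
\begin{equation*}
\theta_j(w)=\inf\{\varphi\in[0,\pi]:\mu^-_\varphi(w)\le n-j\}\in[0,\pi]\cup\{\infty\},
\end{equation*}
where $\inf\emptyset=\infty$.
\end{definition}

A function satisfying {\bf (A)} is superadditive and non-negative, so it is non-decreasing in each variable. We extend it to $[0,\infty]^n$ by
\begin{equation}\label{extension}
f(x)=\sup_{L>0}f\big(\min\{x_1,L\},\dots,\min\{x_n,L\}\big).
\end{equation}
In particular, $f(x)=0$ whenever some $x_j$ is $0$.

\begin{theorem}\label{distance-theorem}
Let $f$ satisfy {\bf (A)}, and let $F$ be given by (\ref{metric}). Then for all $u,w\in\G_n$,
\begin{equation*}
\dist_F(u,w)=f\big(\theta_1(wu^{-1}),\dots,\theta_n(wu^{-1})\big).
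\end{equation*}
\end{theorem}

By Lemma \ref{metric-lemma}, this formula covers every bi-invariant Lorentz--Finsler metric on the cone of positive Hamiltonians.

We now place these statements among earlier results. Positive Hamiltonians are central to Krein's stability theory (see \cite{Ekeland,YS}), and the associated invariant cones and orders were studied by Vinberg \cite{Vinberg} and Paneitz \cite{Paneitz}. Lalonde and McDuff \cite{LM} characterized the endpoints of positive paths that do not return to the eigenvalue $1$. Their theorem corresponds to the case $\mu^-(w)=\mu^+(w)=n$ of Theorem \ref{order-theorem}(ii). Ben Simon and Hartnick \cite{BH} described the order up to bounded error in terms of a quasimorphism. What is new in Theorem \ref{order-theorem} is the exact description at the boundary, where the failure of closedness takes place.

The Lorentz--Finsler geometry of $\G$ was introduced in \cite{ABP}, where the distance for $F=(\det S)^{1/2n}$ is shown to take both finite and infinite values. For $n=1$ this is the geometry of the universal cover of anti-de Sitter space; see also \cite{GV}. Hedicke \cite{Hedicke} proved that the positively elliptic region
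\begin{equation*}
\{\exp(JS):S>0,\ \sigma_n(S)<\pi\}
\end{equation*}
is globally hyperbolic, and obtained the distance from $e$ to its points for the same metric. This is the closest predecessor of Theorem \ref{distance-theorem}. Hedicke and Neeb \cite{HN} extended the study of this region to other Lie groups and posed several problems about the causal structure of the whole group. Their Problem 7.2 asks for which groups and cones $\mathcal{J}^+$ is closed, and Theorem \ref{order-theorem}(iii) decides this for the groups $\G_n$. (We do not treat other groups.) Their Problem 7.3 asks whether, for Lie algebras of tube type, the boundary of the closed causal semigroup is the exponential image of the boundary of the cone. Remark \ref{boundary-remark} shows that the answer is no.

Several classical ideas enter the proofs. The index function is that of Bott \cite{Bott} and Long \cite{Long}. The method of enlarging a fixed space one transvection at a time goes back to Dieudonn\'e \cite{Dieudonne} and Wall \cite{Wall}, and a version with sign constraints for orthogonal groups appears in \cite{MP}. Our upper bound for the length combines Krein's formula for the speed of an eigenvalue with a minimum principle of Hiroshima \cite{Hiroshima}.

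{\it Plan of the paper}. Section \ref{metric-section} contains the proof of Lemma \ref{metric-lemma} and two inequalities needed later. Section \ref{maslov-section} constructs the indices and establishes their monotonicity. Theorems \ref{order-theorem} and \ref{distance-theorem} are proved in Section \ref{theorems-section}, and two applications are given in Section \ref{applications-section}.

{\it Notational conventions}. The inner product on $\mathbb{C}^{2n}$ is $(u,v)=v^*u$. Real symplectic matrices preserve the Hermitian form
\begin{equation*}
\kappa(u,v)=(-iJu,v)=(P_+u,v)-(P_-u,v),\quad P_\pm=\tfrac12(I\mp iJ),
\end{equation*}
where $P_\pm$ are complementary orthogonal projections of rank $n$. Elements of $\G$ are written in lower case, and the matrices below them in upper case. The map $\exp$ takes values in $\G$. Symplectic direct sums lift to homomorphisms $\G_k\times\G_l\to\G_{k+l}$, which we also denote by $\oplus$. We write $r(a)=\exp(aJ)\in\G_1$. The kernel of the covering map is generated by the central element $z=r(2\pi)\oplus e$.

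\section{The Invariant Metrics}\label{metric-section}

\subsection{Proof of Lemma \ref{metric-lemma}}

If $F$ is a Lorentz--Finsler metric, then {\bf (A)} and {\bf (B)} follow by restriction to the matrices $\diag(x,x)$, $x\in[0,\infty)^n$.

Conversely, assume {\bf (A)} and {\bf (B)}. Continuity and smoothness of $F$ are observed in \cite{ABP}, and we recall the reasons. The map $\sigma$ is continuous on $\{S\ge0\}$, and $\sigma_1$ vanishes on the boundary. By Glaeser's theorem \cite{Glaeser}, a smooth symmetric function on $\mathbb{R}^n$ is a smooth function of the elementary symmetric polynomials. We apply this to symmetric cut-offs of $f(\sqrt{x_1},\dots,\sqrt{x_n})$, and we use $\det(\lambda I-JS)=\prod_j(\lambda^2+\sigma_j^2)$.

It remains to examine the Hessian. The partial derivatives $f_j$ are positive. This is clear for $n=1$, while for $n\ge2$ the function $f_j$ is non-negative and, by {\bf (B)}, strictly decreasing in the $j$-th variable. By invariance we may work at $S=\diag(\sigma,\sigma)$. We identify symmetric matrices with quadratic forms in the complex coordinates $\zeta_j=x_j+ix_{n+j}$, so that $S=\sum_j\sigma_j|\zeta_j|^2$.

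The torus of rotations of the coordinates $\zeta_j$ fixes $S$, and hence preserves $d^2F(S)$. Under this torus the space of quadratic forms splits into the span of the $|\zeta_j|^2$ and the planes
\begin{equation*}
\{\re(c\zeta_j\bar\zeta_k):c\in\mathbb{C}\}\quad(j<k),\qquad
\{\re(c\zeta_j\zeta_k):c\in\mathbb{C}\}\quad(j\le k).
\end{equation*}
The planes are non-trivial, pairwise inequivalent, irreducible representations. The splitting is therefore orthogonal for $d^2F(S)$, and on each plane $d^2F(S)$ is a multiple of $|c|^2$. On the first summand the required sign is given by {\bf (B)}. So it suffices to test one vector in each plane.

Put $m=(\sigma_j+\sigma_k)/2$ and $\delta=(\sigma_j-\sigma_k)/2$. Each of the following perturbations changes only the symplectic eigenvalues belonging to the coordinates involved, and a $2\times2$ computation gives the new values:
\begin{equation*}
\begin{array}{l|l|l}
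\text{perturbation}&\text{new values}&\frac{d^2}{dt^2}F\text{ at }t=0\\[2pt]\hline
t\re\zeta_j^2&\sqrt{\sigma_j^2-t^2}&-f_j/\sigma_j\\[2pt]
2t\re(\zeta_j\zeta_k),\ j<k&\sqrt{m^2-t^2}\pm\delta&-(f_j+f_k)/m\\[2pt]
2t\re(\zeta_j\bar\zeta_k),\ j<k&m\pm\sqrt{\delta^2+t^2}&g'(\delta)/\delta
\end{array}
\end{equation*}
Here $g(s)$ is the value of $f$ when $(\sigma_j,\sigma_k)$ is replaced by $(m+s,m-s)$, and the last entry means $g''(0)$ if $\delta=0$. The function $g$ is even, and $g''<0$ by {\bf (B)}. All three second derivatives are therefore negative. \hfill$\square$

\subsection{Two Inequalities}

The first inequality is a complex form of the minimum principle in \cite{Hiroshima}; see also \cite{BJ}.

\begin{lemma}\label{ky-fan-lemma}
Let $S>0$, and let $v_1,\dots,v_k\in\mathbb{C}^{2n}$ satisfy $\kappa(v_j,v_l)=\delta_{jl}$. Then
\begin{equation*}
\sum_{j=1}^k(Sv_j,v_j)\ge\sigma_1(S)+\dots+\sigma_k(S).
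\end{equation*}
\end{lemma}

\begin{proof}
We may take $S=\diag(\sigma,\sigma)$. Then $S$ commutes with $P_\pm$, and its eigenvalues on $\ran P_+$ are $\sigma_1,\dots,\sigma_n$. Let $V$ be the matrix with columns $v_j$, and put $V_\pm=P_\pm V$. Since $V_+^*V_+=I+V_-^*V_-$, we can write $V_+=QA$ with $A\ge I$ and $Q$ an isometry into $\ran P_+$. Hence
\begin{equation*}
\tr(V^*SV)\ge\tr(V_+^*SV_+)=\tr(A^2Q^*SQ)\ge\tr(Q^*SQ).
\end{equation*}
The trace of a $k$-dimensional compression of a Hermitian matrix is at least the sum of its $k$ smallest eigenvalues, which gives the result.
\end{proof}

The second is a standard fact about majorization.

\begin{lemma}\label{majorization-lemma}
Let $f$ satisfy {\bf (A)}, and let $a\in[0,\infty)^n$ and $b\in[0,\infty]^n$ have non-decreasing entries. If $\sum_{j\le k}a_j\le\sum_{j\le k}b_j$ for $k=1,\dots,n$, then $f(a)\le f(b)$.
\end{lemma}

\begin{proof}
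Choose $L\ge0$ so that the numbers $c_j=\min\{b_j,L\}$ have the same sum as the $a_j$. Let $p$ be the number of indices with $b_j\le L$, and put $D_k=\sum_{j\le k}(c_j-a_j)$. Then $D_k\ge0$ for $0\le k\le p$. For $p\le k\le n$ the sequence $D_k$ is concave, and $D_n=0$, so $D_k\ge0$ there as well. Thus $c$ is majorized by $a$, which means that it is a convex combination of permutations of $a$ \cite{MOA}. We conclude that $f(a)\le f(c)\le f(b)$.
\end{proof}

\section{The Maslov Index}\label{maslov-section}

We realize the index as the spectral flow of a unitary matrix, and we read the direction of the flow from a Hermitian form. This is a standard procedure for complex Lagrangian subspaces; see \cite{Bott} and Section 3 of \cite{HS}. We give the details because the behavior at degenerate points is essential here.

Suppose $M\in\mathbb{C}^{2n\times2n}$ preserves $\kappa$. For each $v$, the two vectors
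\begin{equation}\label{ab}
a=P_+v+P_-Mv,\qquad b=P_+Mv+P_-v
\end{equation}
have the same squared norm $\frac12(|v|^2+|Mv|^2)$. The rule $Ua=b$ therefore defines a unitary matrix $U$. We have $a=b$ exactly when $Mv=v$, and in that case $a=v$. So
\begin{equation}\label{kernel}
\ker(U-I)=\ker(M-I).
\end{equation}
Let $U(w,\varphi)$ be the matrix obtained from $M=e^{-i\varphi}W$. Since $\G\times\mathbb{R}$ is simply connected, there is a unique continuous real function $\Theta$ with $\det U=e^{i\Theta}$ and $\Theta(e,0)=0$.

\begin{definition}
Write the eigenvalues of $U(w,\varphi)$ as $e^{i\alpha_l}$, $l=1,\dots,2n$, with $\alpha_l\in(0,2\pi]$. We set
\begin{equation*}
\mu^-_\varphi(w)=n+\frac1{2\pi}\Big(\Theta(w,\varphi)-\sum_{l=1}^{2n}\alpha_l\Big),\qquad
\mu^+_\varphi(w)=\mu^-_\varphi(w)+\nu_\varphi(w).
\end{equation*}
\end{definition}

For $(w',\varphi')$ near $(w,\varphi)$, the eigenvalues of $U(w',\varphi')$ are $e^{ix_l}$ with $x_l$ near $\alpha_l$, and $\Theta$ changes by $\sum_l(x_l-\alpha_l)$. Consequently,
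\begin{equation}\label{local}
\mu^-_{\varphi'}(w')=\mu^-_\varphi(w)+\#\{l:x_l>2\pi\},\quad
\mu^+_{\varphi'}(w')=\mu^-_\varphi(w)+\#\{l:x_l\ge2\pi\}.
\end{equation}
We will use three properties.

\medskip\noindent
{\bf (P1)} (Semicontinuity) For $(w',\varphi')$ near $(w,\varphi)$,
\begin{equation*}
\mu^-_\varphi(w)\le\mu^-_{\varphi'}(w')\le\mu^+_{\varphi'}(w')\le\mu^+_\varphi(w).
\end{equation*}
In particular, both indices are constant along any path in $\G\times\mathbb{R}$ on which the nullity is constant. Since $\G$ is connected, they are invariant under conjugation.

\medskip\noindent
{\bf (P2)} (Additivity) Both indices are additive under $\oplus$, and $\mu^\pm_\varphi(zw)=\mu^\pm_\varphi(w)+2$.

\medskip\noindent
{\bf (P3)} (Normalization) For $n=1$,
\begin{equation*}
\mu^-_\varphi(r(a))=\Big\lceil\frac{a-\varphi}{2\pi}\Big\rceil+\Big\lceil\frac{a+\varphi}{2\pi}\Big\rceil-1.
\end{equation*}

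Property {\bf (P1)} follows from (\ref{kernel}) and (\ref{local}). For {\bf (P3)}, the eigenvalues of $U(r(a),\varphi)$ are $e^{i(a\mp\varphi)}$, and $\Theta=2a$. For {\bf (P2)}, the construction respects direct sums, and $\Theta(zw,\varphi)-\Theta(w,\varphi)$ is constant, with value $\Theta(z,0)=4\pi$.

\subsection{Monotonicity Along Causal Paths}

\begin{lemma}\label{monotonicity-lemma}
Let $w(t)$ be a causal path, and fix $\varphi$.

\smallskip\noindent
(i) The functions $\mu^\pm_\varphi(w(t))$ are non-decreasing.

\smallskip\noindent
(ii) Suppose (\ref{system}) holds at $t_0$, with $S(t_0)>0$. Then $\mu^+_\varphi(w(t))\le\mu^-_\varphi(w(t_0))$ for $t<t_0$, and $\mu^+_\varphi(w(t_0))\le\mu^-_\varphi(w(t))$ for $t>t_0$.

\smallskip\noindent
(iii) If $\mu^+_\varphi(w(t))$ is constant, then $\ker(W(t)-e^{i\varphi}I)\subset\ker(W(s)-e^{i\varphi}I)$ whenever $s<t$.
\end{lemma}

\begin{proof}
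Put $P=-iU^*U'$. Differentiating $Ua=b$ with $v$ fixed in (\ref{ab}), we find
\begin{equation*}
i(Pa,a)=(b',b)-(a',a)=\kappa(M'v,Mv)=i(SMv,Mv).
\end{equation*}
Thus $P$ is congruent to $S$.

Fix $t_0$, with eigenvalue arguments $\alpha_l$, and choose $x_0$ with $0<x_0<\min_l\alpha_l$. For $t$ near $t_0$ we set $V=e^{-ix_0}U$ and
\begin{equation*}
K(t)=i(I+V)(I-V)^{-1}-\cot(x_0/2)\,I.
\end{equation*}
This matrix is Hermitian. Its eigenvalues are $-\cot((x_l-x_0)/2)-\cot(x_0/2)$, and these have the signs of $x_l-2\pi$. By (\ref{local}), up to a common constant, $\mu^-_\varphi$ counts the positive eigenvalues of $K$ and $\mu^+_\varphi$ counts the non-negative ones. By (\ref{kernel}), $\ker K=\ker(W-e^{i\varphi}I)$. Moreover,
\begin{equation*}
K'=2(I-V^*)^{-1}P(I-V)^{-1}
\end{equation*}
is congruent to $S$. So $K$ is non-decreasing, and under the hypothesis of (ii) we have $K'(t_0)>0$. Statements (i) and (ii) now follow from the min-max principle.

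For (iii), by compactness it suffices to consider $s<t$ near $t_0$. Let $E$ be the non-negative spectral subspace of $K(s)$, and let $y\in\ker K(t)$. The form $K(t)$ is non-negative on $E+\mathbb{C}y$, and by hypothesis it has exactly $\dim E$ non-negative eigenvalues. Hence $y\in E$. Then $0=(K(t)y,y)\ge(K(s)y,y)\ge0$, and since $y\in E$ this forces $K(s)y=0$.
\end{proof}

\subsection{The Angles $\theta_j$}

\begin{lemma}\label{angle-lemma}
The functions $\theta_1\le\dots\le\theta_n$ are conjugation invariant, lower semicontinuous, and non-decreasing along causal paths. We have $\theta_1(w)>0$ if and only if $\mu^-(w)\ge n$. If $m$ of the numbers $\theta_j(w)$ are equal to $\varphi\in(0,\pi]$, then $\nu_\varphi(w)\ge m$.
\end{lemma}

\begin{proof}
By {\bf (P1)}, the set $\{(w,\varphi):\mu^-_\varphi(w)\le n-j\}$ is closed in $\G\times[0,\pi]$. So $\theta_j$ is lower semicontinuous, and the infimum defining it is attained when finite. Together with {\bf (P1)} and Lemma \ref{monotonicity-lemma}(i), this gives all but the last assertion.

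Suppose $\theta_j=\dots=\theta_{j+m-1}=\varphi\in(0,\pi]$. Then $\mu^-_\varphi\le n-j-m+1$, while $\mu^-_\psi\ge n-j+1$ for $0\le\psi<\varphi$. Letting $\psi\to\varphi$ in {\bf (P1)} gives $\mu^+_\varphi\ge n-j+1$, so $\nu_\varphi\ge m$.
\end{proof}

\section{Proofs of the Main Theorems}\label{theorems-section}

\subsection{Proof of Theorem \ref{order-theorem}}

For a symplectic matrix $W$ acting on $\mathbb{R}^{2n}$, we set
\begin{equation*}
\Fix W=\ker(W-I),\quad \Mov W=\ran(W-I),\quad q_W(x)=\omega(x,Wx).
\end{equation*}
With a superscript $\omega$ denoting the symplectic complement, $\Mov W=(\Fix W)^\omega$. In particular, $(W-I)^2=0$ if and only if $\Mov W$ is isotropic.

{\it Necessity in (i).} Let $w(t)$, $0\le t\le1$, be a causal path from $e$ to $w$. By Lemma \ref{monotonicity-lemma}(i), $\mu^+(w)\ge\mu^+(e)=n$. Suppose that $\mu^+(w)=n$ and $(W-I)^2=0$. Then $\mu^+$ is constant along the path, so by Lemma \ref{monotonicity-lemma}(iii) every $W(t)$ fixes $\Fix W$ pointwise. From (\ref{system}) we see that $S(t)$ vanishes on $\Fix W$ for a.e.\ $t$. In addition,
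\begin{equation*}
\Mov W(t)\subset\Mov W\subset\Fix W,
\end{equation*}
so $S(t)(W(t)-I)=0$. Equation (\ref{system}) reduces to $W'=JS$, and we obtain
\begin{equation*}
q_W(x)=\int_0^1(S(t)x,x)\,dt\ge0.
\end{equation*}

{\it Sufficiency in (i).} We will move backward from $w$ to $e$ along rays
\begin{equation*}
w_s=\tau_v(-s)w,\quad s\ge0.
\end{equation*}
Both indices are non-increasing in $s$, and a vector $y$ is fixed by $W_s$ exactly when
\begin{equation}\label{fixed}
Wy-y=s\,\omega(Wy,v)\,v.
\end{equation}
Three kinds of ray are needed.

\begin{claim}\label{lower-claim}
If $v\notin\Mov W$ and $s>0$, then $\Mov W_s=\Mov W+\mathbb{R}v$ and $\mu^+(w_s)=\mu^+(w)-1$.
\end{claim}

\begin{proof}
Both sides of (\ref{fixed}) must vanish, so $\Fix W_s=\Fix W\cap v^\omega$. This gives the first assertion, and it shows that the nullity equals $\nu(w)-1$ for all $s>0$. Hence $\mu^-(w_s)$ is constant for $s>0$. It is at most $\mu^-(w)$ by monotonicity and at least $\mu^-(w)$ by {\bf (P1)}.
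\end{proof}

\begin{claim}\label{enlarge-claim}
If $q_W(x)>0$, $v=Wx-x$ and $s_*=1/q_W(x)$, then $\Mov W_{s_*}=\Mov W\cap x^\omega$ is a hyperplane in $\Mov W$, and $\mu^+(w_{s_*})=\mu^+(w)$.
\end{claim}

\begin{proof}
Since $v\in(\Fix W)^\omega$, every vector in $\Fix W$ satisfies (\ref{fixed}). Any other solution lies in $cx+\Fix W$ with $c\ne0$. As $\omega(Wx,v)=q_W(x)$, equation (\ref{fixed}) then reads $s\,q_W(x)=1$. So $\Fix W_s=\Fix W$ for $0\le s<s_*$, while $\Fix W_{s_*}=\Fix W\oplus\mathbb{R}x$. Thus $\mu^+$ is constant on $[0,s_*)$. At $s_*$ it cannot increase, by monotonicity, and it cannot decrease, by {\bf (P1)}.
\end{proof}

\begin{claim}\label{neutral-claim}
If $(W-I)^2\ne0$ and $q_W\le0$, then there are $v$ and $s>0$ such that $\Mov W_s=\Mov W$, $\mu^+(w_s)=\mu^+(w)$, and $q_{W_s}$ takes a positive value.
\end{claim}

\begin{proof}
Some non-zero $v\in\Mov W$ is not an eigenvector of $W$ with a positive eigenvalue. Otherwise $W$ would act on $\Mov W$ as a positive scalar. Since $\Mov W$ is not isotropic, that scalar would be $1$, contradicting $(W-I)^2\ne0$.

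For this $v$ we have $\Fix W\subset\Fix W_s$. Conversely, (\ref{fixed}) implies
\begin{equation*}
q_W(y)=\omega(y-Wy,Wy)=s\,\omega(Wy,v)^2.
\end{equation*}
Since $q_W\le0$, the right-hand side of (\ref{fixed}) vanishes and $y\in\Fix W$. So $\Fix W_s$, $\Mov W_s$ and $\mu^+(w_s)$ do not depend on $s\ge0$.

The non-zero functionals $\omega(\cdot,v)$ and $\omega(W\cdot,v)=\omega(\cdot,W^{-1}v)$ are not positive multiples of one another, so they have opposite signs at some $x$. For large $s$,
\begin{equation*}
q_{W_s}(x)=q_W(x)-s\,\omega(Wx,v)\,\omega(x,v)>0. \qedhere
\end{equation*}
\end{proof}

We now show that an element satisfying (a), (b) or (c) is a product of positive transvections. Since $w=\tau_v(s)w_s$, we may at any stage replace $w$ by $w_s$.

In case (c), $W-I=\log W$ is Hamiltonian, so $W=I+JS$ with $(Sx,x)=q_W(x)\ge0$. Along the causal path $\exp(tJS)$ the nullity is constant for $t>0$. Monotonicity and {\bf (P1)} then give $\mu^+(\exp(JS))=n$. The lifts of $W$ have distinct indices by {\bf (P2)}, so $w=\exp(JS)$. By the spectral theorem, $S$ is a sum of matrices $S_v$ with $v\in\ran JS=\Mov W$. This space is isotropic, so the matrices $JS_v$ commute and $w$ is the product of the $\tau_v(1)$.

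We record one consequence. If $\dim\Mov W=1$, then $w=z^c\tau_v(\pm1)$ for some $c\in\mathbb{Z}$ and $v\ne0$. We have just seen that $\mu^+(\tau_v(1))=n$, and Claim \ref{lower-claim} gives $\mu^+(\tau_v(-1))=n-1$. By {\bf (P2)},
\begin{equation}\label{rank-one}
\dim\Mov W=1\ \text{ and }\ \mu^+(w)=n\quad\Longrightarrow\quad w=\tau_v(1)\text{ for some }v.
\end{equation}

In case (b) we use induction on $d=\dim\Mov W\ge2$. By Claim \ref{neutral-claim} we may assume that the open set $\{q_W>0\}$ is non-empty. If $d=2$, Claim \ref{enlarge-claim} and (\ref{rank-one}) finish the argument. If $d\ge3$, choose a three-dimensional subspace $E\subset\Mov W$ on which $\omega$ is not zero, and let $y$ span the radical of $\omega|_E$. Choose $x$ with $q_W(x)>0$ and $\omega(x,y)\ne0$. The plane $E\cap x^\omega$ does not contain $y$, so it is not isotropic. Claim \ref{enlarge-claim} therefore produces an element satisfying (b) with $d$ reduced by one.

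In case (a) we use induction on $\mu^+(w)$. If $\Mov W=\mathbb{R}^{2n}$, we first use Claims \ref{neutral-claim} and \ref{enlarge-claim} to make $\Mov W$ a proper subspace without changing $\mu^+$. If $\Mov W\ne\{0\}$, we choose $v$ outside the two proper subspaces $\Mov W$ and $(\Mov W)^\omega$. Then $\Mov W+\mathbb{R}v$ is not isotropic, so Claim \ref{lower-claim} lowers $\mu^+$ by one and leaves us in case (a) or (b). If $\Mov W=\{0\}$, then $w$ is a power of $z$ and $\mu^+(w)\ge n+2$. Claim \ref{lower-claim} with any $v\ne0$ then lowers $\mu^+$ and leaves us in case (a). This proves (i).

{\it Proof of (ii).} Lemma \ref{monotonicity-lemma} shows that $\mu^-\ge n$ on $\mathcal{I}^+$. Conversely, let $\mu^-(w)\ge n$, and put $u=\exp(-\epsilon J)w$ with $\epsilon>0$ small. By {\bf (P1)} and Lemma \ref{monotonicity-lemma}(ii),
\begin{equation}\label{backward}
\mu^-(w)\le\mu^-(u)\le\mu^+(u)\le\mu^-(w).
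\end{equation}
So $\nu(u)=0$, and $u$ satisfies (a) or (b). By (i) there is a piecewise smooth causal path $u(t)$, $0\le t\le1$, from $e$ to $u$. The path $\exp(\epsilon tJ)u(t)$ ends at $w$, and its Hamiltonian is at least $\epsilon I$. Hence $\mathcal{I}^+=\{\mu^-\ge n\}$, and this set is open.

The set $\{\mu^+\ge n\}$ is closed and contains $\mathcal{J}^+$. If $w$ belongs to it, then $\exp(\epsilon J)w\in\mathcal{I}^+$ for all $\epsilon>0$, by Lemma \ref{monotonicity-lemma}(ii). So it is the closure of $\mathcal{J}^+$. At an interior point $w$, the last inequality in (\ref{backward}) gives $\mu^-(w)\ge n$.

{\it Proof of (iii).} Let $n=1$, and suppose $\mu^+(w)=1$ and $(W-I)^2=0$. Then $\dim\Mov W\le1$, and (c) holds by (\ref{rank-one}). Thus $\mathcal{J}^+=\{\mu^+\ge1\}$ is closed. For $n\ge2$, take independent vectors $v_1,v_2$ with $\omega(v_1,v_2)=0$, and set
\begin{equation}\label{example}
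w_*=z\,\tau_{v_1}(-1)\,\tau_{v_2}(-1).
\end{equation}
By {\bf (P2)} and Claim \ref{lower-claim}, $\mu^+(w_*)=n+2-1-1=n$. On the other hand, $(W_*-I)^2=0$ and $q_{W_*}(x)=-\omega(x,v_1)^2-\omega(x,v_2)^2$. So $w_*$ lies in the closure of $\mathcal{J}^+$ but not in $\mathcal{J}^+$. \hfill$\square$

\begin{remark}\label{boundary-remark}
The boundary of the closed semigroup $\overline{\mathcal{J}^+}$ is $\{\mu^-<n\le\mu^+\}$. For $n\ge2$, it neither contains nor is contained in the set $\{\exp(JS):S\ge0,\ \det S=0\}$. Indeed, the boundary point (\ref{example}) is not the endpoint of any causal path from $e$. In the other direction, $r((2n-1)\pi)\oplus e$ has $\mu^-=(2n-1)-(n-1)=n$, and so is an interior point. Since $\mathfrak{sp}(2n,\mathbb{R})$ is of tube type, this answers Problem 7.3 of \cite{HN} negatively.
\end{remark}

\subsection{Proof of Theorem \ref{distance-theorem}}

Right translation does not change $S$, so we may take $u=e$. Conjugation does not change $\sigma(S)$, so $\dist_F(e,\cdot)$ is conjugation invariant. We write $\theta(w)=(\theta_1(w),\dots,\theta_n(w))$.

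{\it Upper bound.} The angles $\theta_j$ can jump along a causal path, but only upward. We therefore need only a lower bound for their derivatives.

\begin{claim}\label{speed-claim}
Let $w(t)$, $0\le t\le1$, be a causal path from $e$ to $w$, and let $T=\{t:S(t)>0\}$. Then for $k=1,\dots,n$,
\begin{equation*}
\int_T\sum_{j=1}^k\sigma_j(S(t))\,dt\le\sum_{j=1}^k\theta_j(w).
\end{equation*}
\end{claim}

\begin{proof}
We may assume $\theta_k(w)<\infty$. For $j\le k$, the function $\vartheta_j(t)=\theta_j(w(t))$ is non-decreasing, with values in $[0,\pi]$. It is therefore differentiable a.e., with $\vartheta_j'\ge0$ and $\int_0^1\vartheta_j'\,dt\le\theta_j(w)$. It suffices to prove
\begin{equation}\label{speed}
\sum_{j=1}^k\vartheta_j'(t_0)\ge\sum_{j=1}^k\sigma_j(S(t_0))
\end{equation}
at each $t_0\in T\cap(0,1)$ where (\ref{system}) holds and all the $\vartheta_j$ are differentiable.

By Lemma \ref{monotonicity-lemma}(ii), $\mu^-(w(t_0))\ge\mu^+(e)=n$, so $\vartheta_1(t)>0$ for $t\ge t_0$. Let $t_m$ decrease to $t_0$. Eigenvectors of $W(t_m)$ for distinct eigenvalues on the unit circle are $\kappa$-orthogonal, and $\kappa$ can be diagonalized on each eigenspace. By the last assertion of Lemma \ref{angle-lemma}, we can thus choose pairwise $\kappa$-orthogonal vectors $v_1^m,\dots,v_k^m$ of Euclidean norm one with
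\begin{equation*}
W(t_m)v_j^m=e^{i\vartheta_j(t_m)}v_j^m.
\end{equation*}
Along a subsequence, $v_j^m\to v_j$ for each $j$. The limits are pairwise $\kappa$-orthogonal unit vectors, and $W(t_0)v_j=e^{i\vartheta_j(t_0)}v_j$. Since $W(t_0)$ preserves $\kappa$,
\begin{equation*}
\kappa\big((W(t_m)-W(t_0))v_j^m,\,W(t_0)v_j\big)
=\big(e^{i(\vartheta_j(t_m)-\vartheta_j(t_0))}-1\big)\,\kappa(v_j^m,v_j).
\end{equation*}
Dividing by $t_m-t_0$ and passing to the limit gives Krein's formula
\begin{equation*}
(S(t_0)v_j,v_j)=\vartheta_j'(t_0)\,\kappa(v_j,v_j).
\end{equation*}
The left-hand side is positive and $\vartheta_j'(t_0)\ge0$, so $\kappa(v_j,v_j)>0$. After rescaling to $\kappa(v_j,v_j)=1$, Lemma \ref{ky-fan-lemma} yields (\ref{speed}).
\end{proof}

Put $a=\int_T\sigma(S(t))\,dt$. The function $F(S(t))$ vanishes off $T$. Concavity and homogeneity of $f$, followed by Claim \ref{speed-claim} and Lemma \ref{majorization-lemma}, give
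\begin{equation*}
\int_0^1F(S(t))\,dt\le f(a)\le f(\theta(w)).
\end{equation*}
Hence $\dist_F(e,w)\le f(\theta(w))$. If $\mu^-(w)<n$, then $\theta_1(w)=0$ and both sides are zero. From now on we assume $w\in\mathcal{I}^+$.

{\it Lower bound.} We call $h\in\G$ {\it hyperbolic} if $H$ has no eigenvalue on the unit circle. In that case $\mu^\pm_\varphi(h)$ is a single integer, independent of $\varphi$, which we call the index of $h$. The next claim uses the freedom that positive paths have away from the unit circle; compare \cite{LM,ABP}.

\begin{claim}\label{long-claim}
If $h\in\mathcal{I}^+$ is hyperbolic, then for every $L>0$ there is a timelike path from $e$ to $h$, parametrized on $[0,1]$, with $\sigma_1(S(t))\ge L$ for all $t$.
\end{claim}

\begin{proof}
Split $x=x_s+x_u$ along the stable and unstable subspaces of $H$, and define a symmetric matrix $Q$ by
\begin{equation*}
(Qx,x)=\sum_{m\ge0}|H^{-m}x_u|^2-\sum_{m\ge0}|H^mx_s|^2.
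\end{equation*}
Then $(QHx,Hx)-(Qx,x)=|Hx_u|^2+|x_s|^2$, so $S_0=Q-(H^{-1})^TQH^{-1}$ is positive definite. With $Y=JQ$ we have $Y-HYH^{-1}=JS_0$. The path $c(t)=\exp(tY)\,h\exp(-tY)$ satisfies
\begin{equation*}
C'C^{-1}=e^{tY}JS_0\,e^{-tY},
\end{equation*}
so it is timelike, with constant symplectic eigenvalues $\sigma(S_0)$.

For any $R>0$, the element $c(-R)$ is conjugate to $h$ and thus lies in $\mathcal{I}^+$. We follow a timelike path from $e$ to $c(-R)$, and then follow $c$ to $c(0)=h$. For large $R$ this gives a timelike path with $\int\sigma_1\,dt\ge L$. It remains to reparametrize it on $[0,1]$ so that $\sigma_1$ is constant.
\end{proof}

\begin{claim}\label{split-claim}
Suppose $w\in\mathcal{I}^+$ and all eigenvalues of $W$ are simple. Let $k$ be the number of finite angles $\theta_j=\theta_j(w)$. Then a conjugate of $w$ can be reached by a causal path from
\begin{equation}\label{model}
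r(\theta_1)\oplus\dots\oplus r(\theta_k)\oplus h,
\end{equation}
where $h\in\G_{n-k}$ is hyperbolic with index at least $n-k$. (For $k=n$ the summand $h$ is absent.)
\end{claim}

\begin{proof}
The eigenvalues $\pm1$ have even multiplicity, so they do not occur. After a conjugation,
\begin{equation*}
w=z^c\big(w_0\oplus r(a_1)\oplus\dots\oplus r(a_l)\big),\qquad 0<|a_1|<\dots<|a_l|<\pi,
\end{equation*}
where $c\in\mathbb{Z}$ and $w_0$ is hyperbolic or absent. Let $c_0$ be the sum of $2c$ and the index of $w_0$. By {\bf (P2)} and {\bf (P3)}, for $\varphi\in[0,\pi]$,
\begin{equation}\label{steps}
\mu^-_\varphi(w)=c_0+\#\{j:a_j>\varphi\}-\#\{j:-a_j\ge\varphi\}.
\end{equation}
The angles $\theta_j$ depend only on the running minimum $\min_{0\le\psi\le\varphi}\mu^-_\psi(w)$.

Suppose a negative entry $-\alpha$ of the list $(a_1,\dots,a_l)$ is immediately followed by a positive entry $\beta$. Together they contribute the indicator function of $(\alpha,\beta)$ to (\ref{steps}), and the sum of the other terms is constant on $[\alpha,\beta]$. Deleting this pair from the list therefore leaves the running minimum unchanged. We delete such pairs until none is left. The remaining list consists of positive entries $\beta_1<\dots<\beta_p$ followed by $q$ negative entries. With $m=c_0-q$, we conclude that
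\begin{equation*}
\min_{0\le\psi\le\varphi}\mu^-_\psi(w)=m+\#\{j:\beta_j>\varphi\}.
\end{equation*}
At $\varphi=0$ this gives $m+p=\mu^-(w)\ge n$. It follows that
\begin{equation*}
k=\max\{n-m,0\}\le p,\qquad \theta_j=\beta_{p-k+j}\quad(j=1,\dots,k).
\end{equation*}
If $k=n$, then $p=n$, $q=0$, $m=0$ and $w_0$ is absent. Hence $c=0$, and $w$ is itself the element (\ref{model}).

Now let $k<n$. We keep the blocks $r(\theta_1),\dots,r(\theta_k)$, and we denote by $y$ the direct sum of all other rotation blocks, including the deleted pairs. (If there are none, the summands $y$ and $h_1$ below are absent.) We form $y_0$ from $y$ by strictly decreasing each angle, as follows:
\begin{itemize}
\item each of $\beta_1,\dots,\beta_{p-k}$ is replaced by $0$;
\item each deleted pair $(-\alpha,\beta)$ is replaced by $(-\gamma,\gamma)$, with $\alpha<\gamma<\beta$;
\item each of the $q$ remaining negative angles is replaced by $-\pi$.
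\end{itemize}
There is a timelike path from $y_0$ to $y$. By {\bf (P3)}, $\mu^\pm_\varphi(y_0)=-q$ for all but finitely many $\varphi\in(0,\pi)$.

The element $y_0$ is a limit of hyperbolic elements. A block lying over $\pm I_2$ can be multiplied by $\diag(e^\epsilon,e^{-\epsilon})$. A block $r(-\gamma)\oplus r(\gamma)$ preserves the Hamiltonian $\re(\zeta_1\zeta_2)$, whose generator has eigenvalues $\pm1$, so it can be multiplied by the time-$\epsilon$ flow of that Hamiltonian. In both cases the resulting eigenvalues have moduli $e^{\pm\epsilon}$.

Choose a hyperbolic $h_1$ close to $y_0$. Its index is $-q$ by {\bf (P1)}. Since $\mathcal{I}^+$ is open, there is still a timelike path from $h_1$ to $y$. The element $h=z^c(w_0\oplus h_1)\in\G_{n-k}$ is hyperbolic, with index $c_0-q=m\ge n-k$. Moving $h_1$ to $y$ while holding the other blocks fixed gives the required causal path.
\end{proof}

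Suppose first that $W$ has simple eigenvalues. By Theorem \ref{order-theorem}(ii), the element $h$ of Claim \ref{split-claim} is the endpoint of a timelike path from the identity of $\G_{n-k}$. Let $h(t)$ be the path provided by Claim \ref{long-claim}. Then
\begin{equation*}
r(t\theta_1)\oplus\dots\oplus r(t\theta_k)\oplus h(t),\qquad 0\le t\le1,
\end{equation*}
ends at (\ref{model}) and has length at least $f(\theta_1,\dots,\theta_k,L,\dots,L)$. We continue it causally to a conjugate of $w$ and let $L\to\infty$. This gives $\dist_F(e,w)\ge f(\theta(w))$.

For general $w\in\mathcal{I}^+$, the open set $\{w'\in\mathcal{I}^+:w(w')^{-1}\in\mathcal{I}^+\}$ contains $\exp(-\epsilon J)w$ for small $\epsilon>0$. Elements with simple eigenvalues are dense in $\G$, so we can choose such elements $w_m\to w$ in this set. Then
\begin{equation*}
\dist_F(e,w)\ge\liminf_{m\to\infty}\dist_F(e,w_m)\ge\liminf_{m\to\infty}f(\theta(w_m))\ge f(\theta(w)).
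\end{equation*}
The last step uses the lower semicontinuity of the $\theta_j$, together with the fact that (\ref{extension}) is a supremum of continuous non-decreasing functions. \hfill$\square$

\begin{remark}
The necessary conditions and upper bounds were proved for absolutely continuous paths, while every path we constructed is piecewise $C^1$. Both theorems therefore hold for either class of paths.
\end{remark}

\section{Applications}\label{applications-section}

\subsection{The Region of Finite Distance}

Two metrics are written down in \cite{ABP}. They correspond to
\begin{equation*}
f_{\det}(x)=(x_1\cdots x_n)^{1/n},\qquad f_{\rm har}(x)=(x_1^{-2}+\dots+x_n^{-2})^{-1/2}.
\end{equation*}
For $w\in\mathcal{I}^+$, Theorem \ref{distance-theorem} gives
\begin{equation*}
\begin{aligned}
\dist_{\det}(e,w)<\infty\quad&\Longleftrightarrow\quad\min_{\varphi\in[0,\pi]}\mu^-_\varphi(w)\le0,\\
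\dist_{\rm har}(e,w)<\infty\quad&\Longleftrightarrow\quad\min_{\varphi\in[0,\pi]}\mu^-_\varphi(w)\le n-1.
\end{aligned}
\end{equation*}
If $w=\exp(JS)$ with $S>0$ and $\sigma_n(S)<\pi$, then $\theta(w)=\sigma(S)$ by {\bf (P3)}. So $\dist_F(e,w)=F(S)$ for every $F$, and for $f_{\det}$ this is the formula of \cite{Hedicke}.

Outside this region the two metrics behave differently. Take $n=2$ and $w=r(a)\oplus r(b)$, with $0<a<\pi<b<2\pi$. By {\bf (P3)},
\begin{equation*}
\mu^-_\varphi(w)=1+\mathbf{1}_{\{\varphi<a\}}+\mathbf{1}_{\{\varphi>2\pi-b\}}.
\end{equation*}
Thus $\theta(w)=(a,\infty)$ if $a+b\le2\pi$, and $\theta(w)=(\infty,\infty)$ otherwise. In both cases $\dist_{\det}(e,w)=\infty$, whereas
\begin{equation*}
\dist_{\rm har}(e,w)=\begin{cases}a,&a+b\le2\pi,\\ \infty,&a+b>2\pi.\end{cases}
\end{equation*}
The jump occurs when the eigenvalues $e^{ia}$ and $e^{-ib}$, which have opposite Krein signs, pass through each other.

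\subsection{Bounds for Floquet Eigenvalues}

Let $B\in L^1((0,1),\mathbb{R}^{2n\times2n})$ be symmetric and positive definite a.e., and fix $\varphi\in(0,\pi]$. We denote by $\lambda_1\le\lambda_2\le\dots$ the positive eigenvalues, repeated according to multiplicity, of
\begin{equation}\label{floquet}
y'=\lambda JB(t)y,\qquad y(1)=e^{i\varphi}y(0).
\end{equation}
Let $w(t;\lambda)$ be the lifted fundamental matrix, with $w(0;\lambda)=e$. The element $w(1;\lambda)$ is joined to $e$ by two causal paths, obtained by varying $t$ or by varying $\lambda$. The second is timelike, since its Hamiltonian is congruent to $\int_0^1W^TBW\,dt$. By {\bf (P1)} and Lemma \ref{monotonicity-lemma}(ii), the function $\mu^-_\varphi(w(1;\cdot))$ is left continuous and locally constant away from the eigenvalues, and it jumps at each eigenvalue by the multiplicity. Since $\mu^\pm_\varphi(e)=0$, it counts the eigenvalues of (\ref{floquet}) in $(0,\lambda)$.

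We now apply Claim \ref{speed-claim} to the path in $t$. If $\lambda\int_0^1\sum_{j\le k}\sigma_j(B)\,dt>k\varphi$, then $\theta_k(w(1;\lambda))>\varphi$, and so $\mu^-_\varphi(w(1;\lambda))\ge n-k+1$. Hence
\begin{equation}\label{eigenvalue-bound}
\lambda_{n-k+1}\int_0^1\big(\sigma_1(B(t))+\dots+\sigma_k(B(t))\big)\,dt\le k\varphi,\qquad k=1,\dots,n.
\end{equation}
All of these inequalities are equalities for $B=I$.

There is no bound of this type for $\lambda_{n+1}$. To see this, take a hyperbolic element $h$ near $r(\pi)\oplus\dots\oplus r(\pi)$; its index is $n$. Let $B$ be the Hamiltonian of the path from Claim \ref{long-claim}. Then (\ref{floquet}) has exactly $n$ eigenvalues in $(0,1]$, although $\sigma_1(B(t))\ge L$ for all $t$ and $L$ is arbitrary.

\end{document}
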